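\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Ma}{\mathcal M_\infty}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\jy}{\langle x_1\rangle}
\newcommand{\av}{{\rm av}}
\newcommand{\pp}{\mathsf p}
\newcommand{\vv}{\mathsf v}
\newcommand{\sss}{\mathsf s}
\newcommand{\rr}{\mathsf r}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Boundary Layers of the Boltzmann Equation in a Three-dimensional Half-space with an Arbitrary Far-field Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boltzmann equation in a three-dimensional half-space with incoming data that vary along the boundary. Sakamoto, Suzuki, and Zhang \cite{SSZ} constructed stable stationary and time-periodic solutions for hard spheres when the far-field flow is normal to the boundary with Mach number $\Ma<-1$. We remove all conditions on the far-field Maxwellian and allow every cutoff potential $-3<\gamma\le1$. Each small, bounded, square integrable perturbation of the boundary data produces a locally unique stationary or time-periodic solution, which is asymptotically stable. No solvability condition is needed, in contrast with the planar problem. We also show that the $L^2$ bound of \cite{SSZ} fails whenever $\Ma\ge-1$.
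\end{abstract}

\begin{description}
\item[\it Keywords:] Boltzmann equation, half-space problem, Mach number, stationary and time-periodic solutions, stability
\item[\it 2020 Mathematics Subject Classification:] 35Q20; 35B10; 35B35; 76P05.
\end{description}

\section{Introduction}

A rarefied gas next to an evaporating or condensing surface is described by a half-space problem for the Boltzmann equation. Data that are constant along the surface must satisfy solvability conditions, whose number depends on the Mach number of the far field. We show that the far field imposes no such condition on the part of the data that is square integrable along the surface.

Let $\R^3_+=\{x=(x_1,x')\mid x_1>0,\ x'\in\R^2\}$. The density $F(t,x,\xi)$ solves
\begin{equation}\label{B}
\partial_tF+\xi\cdot\nabla_xF=Q(F,F),\qquad x\in\R^3_+,\ \xi\in\R^3,
\end{equation}
where
\[
Q(F,G)=\frac12\int_{\R^3\times S^2}(F'G'_*+F'_*G'-FG_*-F_*G)\,q(\xi-\xi_*,\omega)\,d\xi_*d\omega .
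\]
Stars and primes indicate evaluation at $\xi_*$, $\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega$, and $\xi'_*=\xi+\xi_*-\xi'$. The kernel satisfies Grad's cutoff assumption
\[
q(\zeta,\omega)=|\zeta|^\gamma q_0(|\zeta\cdot\omega|/|\zeta|),\qquad -3<\gamma\le1,\qquad 0<q_0(s)\le Cs\quad(0<s\le1).
\]
Hard spheres correspond to $\gamma=1$ and linear $q_0$. We prescribe $F$ at $x_1=0$ for $\xi_1>0$, and as $x_1\to\infty$ we require it to tend to
\[
M_\infty(\xi)=\frac{\rho_\infty}{(2\pi T_\infty)^{3/2}}\exp\Big(-\frac{|\xi-u|^2}{2T_\infty}\Big).
\]
Here $\rho_\infty>0$, $T_\infty>0$, and $u=(u_1,u')\in\R^3$ are \emph{arbitrary}. The sound speed is $c=\sqrt{5T_\infty/3}$ and the Mach number is $\Ma=u_1/c$. With $W_0=(M_\infty/\rho_\infty)^{1/2}$ and $F=M_\infty+W_0f$, the problem becomes
\begin{subequations}\label{P}
\begin{gather}
\partial_tf+\xi\cdot\nabla_xf-Lf=\Gamma(f),\label{P1}\\
f(t,0,x',\xi)=f_b(t,x',\xi)\quad(\xi_1>0),\label{P2}\\
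f\to0\quad(x_1\to\infty),\label{P3}
\end{gather}
\end{subequations}
where $\Gamma(f,g)=W_0^{-1}Q(W_0f,W_0g)$, $\Gamma(f)=\Gamma(f,f)$, and $Lf=2\rho_\infty\Gamma(W_0,f)$. Solutions are understood in the sense of distributions.

We first recall the planar theory, in which nothing depends on $x'$. The linear problem was solved by Bardos, Caflisch, and Nicolaenko \cite{BCN} for $\Ma=0$, and by Coron, Golse, and Sulem \cite{CGS} for all $\Ma$. Ukai, Yang, and Yu \cite{UYY03} solved the nonlinear hard sphere problem for $\Ma\ne0,\pm1$, and Golse \cite{Go} treated the remaining values. Jiang, Luo, Wu, and Yang \cite{JLWY} covered all $\Ma$ and all $-3<\gamma\le1$. The data must satisfy $0$, $1$, $4$, or $5$ conditions according as $\Ma$ lies in $(-\infty,-1)$, $[-1,0)$, $[0,1)$, or $[1,\infty)$. Stability for $\Ma<-1$ was proved in \cite{UYY04}.

For data depending on $x'$, the closest work is that of Sakamoto, Suzuki, and Zhang \cite{SSZ}. For hard spheres, $u'=0$, and $\Ma<-1$, they obtained stationary and time-periodic solutions that decay exponentially in $x_1$ and are exponentially stable. Their proof uses the damping produced by an exponential weight in $x_1$, which has the right sign only if $\Ma<-1$. Chen, Chen, and Duan \cite{CCD} recently proved stability of the Maxwellian at rest in $\R^3_+$ with diffuse reflection; there the steady state is constant. Steady flows past a bounded obstacle with small velocity at infinity were constructed by Ukai and Asano \cite{UA} and by Esposito, Guo, and Marra \cite{EGM}. We know of no earlier construction of stationary or time-periodic solutions of \eqref{P} for general non-planar data when $\Ma\ge-1$.

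Our solutions may be built on top of a planar layer. Throughout, $\beta>3$ is fixed, and $\tilde f(x_1,\xi)$ is any given solution of
\begin{equation}\label{planar}
\xi_1\partial_{x_1}\tilde f-L\tilde f=\Gamma(\tilde f),\qquad
\tilde f(0,\xi)=a_0(\xi)\ \ (\xi_1>0),\qquad
|\tilde f|\le\tilde\delta\jy^{-2}\jx^{-\beta},
\end{equation}
where $\langle\cdot\rangle=1+|\cdot|$. The small layers of \cite{UYY03,JLWY} are examples. The choice $\tilde f=a_0=0$ is allowed. It already covers the boundary data of \cite{SSZ}, where $a_0$ is cut off to a bounded set of $x'$.

\subsection{Notation}

Let $\nu(\xi)\simeq\jx^\gamma$ be the collision frequency. Let $P$ be the orthogonal projection of $L^2_\xi$ onto $N={\rm span}\{W_0,\xi_jW_0,|\xi|^2W_0\}$. We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the inner product and norm of $L^2_\xi$, and
\[
|f|_\nu=|\nu^{1/2}f|_2,\qquad |f|_{\infty,\alpha}=\sup_\xi\jx^\alpha|f|,\qquad |f|_*=\int\jx^{-10}|f|\,d\xi .
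\]
Suprema are essential suprema, and $L^\infty_\alpha$ denotes $L^\infty$ with the weight $\jx^\alpha$. For functions of $(x,\xi)$, $\|\cdot\|$ is the $L^2$ norm, and
\[
\|f\|_\alpha=\sup_x|f|_{\infty,\alpha},\qquad [[f]]_\alpha=\|f\|+\|f\|_\alpha,\qquad \|f\|_{p,\nu}=\big\||f|_\nu\big\|_{L^p(\R^3_+)} .
\]
We use $\|\cdot\|_\alpha$ on the boundary too, together with
\[
\|f\|_\pm^2=\int_{\R^2}\int_{\pm\xi_1>0}|\xi_1||f(0,x',\xi)|^2\,d\xi dx'.
\]
Functions on $\R^3_+$ are extended by zero to $\R^3$, and $Pf$ is regarded as a function of $x$ with values in $N$. The dissipation norm is
\[
\|f\|_D=\|(I-P)f\|_{2,\nu}+\sup_{|y|\le1}\|Pf(\cdot+y)-Pf\|_{L^2(\R^3)} .
\]
We put
\[
r=4\quad\text{if }u\ne0,\qquad r=3\quad\text{if }u=0 .
\]
The space $X^s$ of time-independent functions, the space $X^*$ of $T^*$-periodic functions, and the space $X^a$ of countable sums $g=\sum_{\tau\in\R}e^{i\tau t}g_\tau$ are defined by the norms
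\begin{gather*}
\|g\|_{X^s}=\|g\|_\beta+\|g\|_{r,\nu}+\|g\|_D,\qquad \|g\|_{X^a}=\sum_\tau\|g_\tau\|_{X^s},\\
\|g\|_{X^*}=\sup_t\big(\|g\|_\beta+\|g-g^\av\|_{3,\nu}\big)+\|g^\av\|_{r,\nu}+\Big(\int_0^{T^*}\|g\|_D^2\,dt\Big)^{1/2},
\end{gather*}
where $g^\av$ is the time average. Constants, including those implicit in $\lesssim$ and $\simeq$, depend on $q$, $M_\infty$, and $\beta$. In statements about $X^*$ they may also depend on $T^*$.

\subsection{Main results}

Set $b=f_b-a_0$. In the first three theorems, \eqref{P3} holds uniformly in $(t,x',\xi)$. We begin with stationary solutions.

\begin{theorem}\label{T1}
For every $M_\infty$ there are $\varepsilon_0,C_0>0$ with the following property. If $f_b$ is time-independent and
\[
\delta^s:=\tilde\delta+\|b\|_++\|b\|_\beta\le\varepsilon_0,
\]
then \eqref{P} has a stationary solution $f^s$ with $\|f^s-\tilde f\|_{X^s}\le C_0\delta^s$. It is the only one with $\|f^s-\tilde f\|_{X^s}\le C_0\varepsilon_0$.
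\end{theorem}

For periodic data we need no derivative of $f_b$, whereas \cite{SSZ} assumes bounds on $\partial_tf_b$ and $\nabla_{x'}f_b$.

\begin{theorem}\label{T2}
For every $M_\infty$ and $T^*>0$ there are $\varepsilon_0,C_0>0$ with the following property. If $f_b$ is $T^*$-periodic and
\[
\delta^*:=\tilde\delta+\sup_t(\|b\|_++\|b\|_\beta)\le\varepsilon_0,
\]
then \eqref{P} has a $T^*$-periodic solution $f^*$ with $\|f^*-\tilde f\|_{X^*}\le C_0\delta^*$. It is the only one with $\|f^*-\tilde f\|_{X^*}\le C_0\varepsilon_0$.
\end{theorem}

If $u\ne0$ and the Fourier series of the data converges absolutely, the constants do not depend on the period. The frequencies need not even be commensurable.

\begin{theorem}\label{T3}
For every $M_\infty$ with $u\ne0$ there are $\varepsilon_0,C_0>0$ with the following property. If $b=\sum_\tau e^{i\tau t}b_\tau$ and
\[
\delta^a:=\tilde\delta+\sum_\tau(\|b_\tau\|_++\|b_\tau\|_\beta)\le\varepsilon_0,
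\]
then \eqref{P} has a solution $f^a$ with $\|f^a-\tilde f\|_{X^a}\le C_0\delta^a$. It is the only one with $\|f^a-\tilde f\|_{X^a}\le C_0\varepsilon_0$.
\end{theorem}

All these solutions are stable, with no spatial weight on the perturbation.

\begin{theorem}\label{T4}
In each of Theorems \ref{T1}--\ref{T3} there are further constants $\varepsilon_1,C_1>0$ with the following property. Let $f^\sharp$ be the solution and $\delta$ the size of its data. If $\delta+[[f_0-f^\sharp(0)]]_\beta\le\varepsilon_1$, then \eqref{P1}--\eqref{P2} has a solution $f$ for $t>0$ with $f(0)=f_0$, such that $h=f-f^\sharp\in C([0,\infty);L^2)$ and
\begin{equation}\label{stab1}
\sup_{t>0}[[h(t)]]_\beta+\Big(\int_0^\infty\|h\|_D^2\,dt\Big)^{1/2}\le C_1[[h(0)]]_\beta .
\end{equation}
It is the only solution with $\sup_t\|h\|_\beta\le C_1\varepsilon_1$. Moreover,
\begin{equation}\label{stab2}
\lim_{t\to\infty}[[h(t)]]_\alpha=0\quad\text{for $0\le\alpha<\beta$, and also for $\alpha=\beta$ if $\gamma\ge0$.}
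\end{equation}
\end{theorem}

The solutions of \cite{SSZ} satisfy $\|f^s\|\lesssim\delta^s$. The last theorem shows that $\Ma<-1$ is necessary for this bound. It also shows that the exponent $r$ cannot be lowered if $u=0$ or $\Ma>0$.

\begin{theorem}\label{T5}
Let $\tilde f=0$, and assume one of the following:
\[
{\rm(a)}\ \Ma>-1,\ 1\le p<3;\qquad {\rm(b)}\ \Ma>0,\ 1\le p<4;\qquad {\rm(c)}\ \Ma=-1,\ p=2 .
\]
Then there is a sequence of smooth data, compactly supported in $x'$, along which $\delta^s\to0$ and $\|f^s\|_{p,\nu}/\delta^s\to\infty$.
\end{theorem}

These results have the following limits. We prove no rate in \eqref{P3} or \eqref{stab2}, and $\varepsilon_0$ in Theorem \ref{T2} depends on $T^*$. On both points \cite{SSZ} gives more in its own range. Also, $f^\sharp(0)-\tilde f$ need not be small in $L^2$, so Theorem \ref{T4} need not apply to $f_0=\tilde f$.

The main step is an estimate of $Pf$. The energy inequality controls $(I-P)f$ and the boundary trace in $L^2$. Since $\Gamma$ is quadratic, it suffices to control $Pf$ in $L^2+L^4$ by the same quantities. Proposition \ref{L4} does this for every $u\ne0$, uniformly in the time frequency. Its model is the classical $L^4$ estimate for the Oseen system (see \cite{Ga}). The new difficulties are sound waves that graze the boundary and the characteristic cases $\Ma=0,\pm1$. For $u=0$ we use a Stokes system instead.

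The proof also uses several known ideas. Fourier estimates of $Pf$ in $L^p$, derived from the conservation laws, appear in \cite{EGM}. Lemma \ref{macro} is a half-space form of Kawashima's moment estimate \cite{Kaw}, and Lemma \ref{Linf} follows Vidav \cite{Vi} and Guo \cite{Guo10}. Passing from frequency-uniform bounds to square integrability in time is Kato's smoothing principle \cite{Ka}. For the splitting of a periodic flow into mean and oscillation, and the use of absolutely convergent Fourier series, see Eiter and Kyed \cite{EK}.

Section \ref{S2} reduces Theorems \ref{T1}--\ref{T4} to two statements on perturbations. Section \ref{S3} collects properties of $L$, $\Gamma$, and the norms. Section \ref{S4} treats the linear problem. Section \ref{S5} solves the nonlinear initial-boundary value problem, and Section \ref{S6} completes the proofs.

\section{Reformulation}\label{S2}

After rescaling $t$ and $\xi$, we assume $T_\infty=1$. The perturbation $g=f-\tilde f$ solves
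\begin{equation}\label{Pg}
\partial_tg+\xi\cdot\nabla_xg-Lg=2\Gamma(\tilde f,g)+\Gamma(g),\qquad g|_{x_1=0,\,\xi_1>0}=b .
\end{equation}
Theorems \ref{T1}--\ref{T3} follow from the next statement.

\begin{theorem}\label{TA}
Let $(X,\delta)$ be $(X^s,\delta^s)$, $(X^*,\delta^*)$, or, if $u\ne0$, $(X^a,\delta^a)$. There are $\varepsilon_0,C_0>0$ such that, for $\delta\le\varepsilon_0$, \eqref{Pg} has exactly one solution with $\|g\|_X\le C_0\varepsilon_0$. It satisfies $\|g\|_X\le C_0\delta$ and tends to zero uniformly as $x_1\to\infty$.
\end{theorem}

For $f^\sharp=\tilde f+g$, the difference $h=f-f^\sharp$ solves
\begin{equation}\label{Ph}
\partial_th+\xi\cdot\nabla_xh-Lh=2\Gamma(f^\sharp,h)+\Gamma(h),\qquad h|_{x_1=0,\,\xi_1>0}=0,\qquad h(0)=h_0 .
\end{equation}
We bound $|g|_\nu$ by $|g^\av|_\nu+|g-g^\av|_\nu$, or by $\sum_\tau|g_\tau|_\nu$. This gives, with $\varepsilon\lesssim\delta$,
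\begin{equation}\label{back}
\begin{gathered}
\sup_t\|f^\sharp\|_\beta\le\varepsilon,\qquad |f^\sharp(t,x)|_\nu\le\varepsilon\big(\jy^{-1}+V(x)+V_1(t,x)\big),\\
\|V\|_{L^r\cap L^\infty}\le1,\qquad \sup_t\|V_1(t)\|_{L^3\cap L^\infty}\le1 .
\end{gathered}
\end{equation}
Thus Theorem \ref{T4} follows from the next statement.

\begin{theorem}\label{TB}
There are $\varepsilon_1,C_1>0$ such that, if \eqref{back} holds and $\varepsilon+[[h_0]]_\beta\le\varepsilon_1$, then \eqref{Ph} has exactly one solution with $\sup_t\|h\|_\beta\le C_1\varepsilon_1$. It belongs to $C([0,\infty);L^2)$ and satisfies \eqref{stab1} and \eqref{stab2}.
\end{theorem}

\section{Preliminaries}\label{S3}

\begin{proposition}\label{LG}
The following hold.
\begin{enumerate}[(i)]
\item $L=-\nu+K$ is self-adjoint with null space $N$, and $-(Lf,f)\ge\nu_1|(I-P)f|_\nu^2$ with $\nu_1>0$. The operator $K$ is bounded on $L^2_\xi$ and on $L^\infty_\alpha$ for $\alpha\ge0$. Also $P\Gamma=0$.
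\item For $\alpha\ge0$ and $\epsilon>0$ there is an integral operator $K_\epsilon$, with bounded and compactly supported kernel, such that $|\nu^{-1}(K-K_\epsilon)f|_{\infty,\alpha}\le\epsilon|f|_{\infty,\alpha}$.
\item If $\psi\perp N$ is a polynomial times $W_0$, then $\psi=L\tilde\psi$ for a unique $\tilde\psi\perp N$ belonging to every $L^\infty_\alpha$.
\item For $0\le\alpha\le\beta$,
\begin{gather}
|\nu^{-1}\Gamma(f,g)|_{\infty,\alpha}\lesssim|f|_{\infty,\alpha}|g|_{\infty,\alpha},\qquad |\Gamma(f,g)|_*\lesssim|f|_\nu|g|_\nu,\label{G1}\\
|\nu^{-1/2}\Gamma(f,g)|_2\lesssim|f|_{\infty,\beta}|(I-P)g|_\nu+|f|_\nu|Pg|_2,\qquad |\nu^{-1/2}Lg|_2\lesssim|(I-P)g|_\nu .\label{G2}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
By translation in $\xi$ we may take $u=0$. Part (i) is classical; see \cite{Gl,Guo03} and \cite[Section 2]{DHWY}.

(ii) By \cite[Section 2]{DHWY}, for $0<m\le1$ one has $K=K^m+K^c$ with $|K^mf|\le Cm^{3+\gamma}e^{-|\xi|^2/10}\sup|f|$. The kernel $l$ of $K^c$ satisfies
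\[
|l(\xi,\zeta)|\le C(m)\big(|\xi-\zeta|^{-1}+|\xi-\zeta|^\gamma\big)e^{-|\xi-\zeta|^2/10},\qquad
\int|l(\xi,\zeta)|\frac{\jx^\alpha}{\langle\zeta\rangle^\alpha}\,d\zeta\le C(m,\alpha)\frac{\nu(\xi)}{\jx^{2}} .
\]
Take $m$ small, and then restrict $l$ to $\{|\xi|\le n,\ 1/n\le|\xi-\zeta|\le n\}$ with $n$ large.

(iii) Let $\alpha>3$. The operator $\nu^{-1}K_\epsilon$ is compact from $L^\infty_\alpha$ to $L^2_\xi$ and bounded from $L^2_\xi$ to $L^\infty_\alpha$. By (ii), $(\nu^{-1}K)^2$ is compact on $L^\infty_\alpha$. Hence $\nu^{-1}L$ is Fredholm of index zero there, with kernel $N$. Its range lies in $\{g\mid P(\nu g)=0\}$, which has codimension five, so it equals this space.

(iv) Each term of $\Gamma(f,g)$ is the integral of $qW_0(\xi_*)$ times one of $f'g'_*$, $f'_*g'$, $fg_*$, $f_*g$. We have $\int qW_0(\xi_*)\,d\xi_*d\omega\lesssim\nu$ and $\jx\le\langle\xi'\rangle\langle\xi'_*\rangle$. These give the first bound.

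Next, $\jx^{-10}W_0(\xi_*)\lesssim(1+|\xi|^2+|\xi_*|^2)^{-5}$. The right side and $q\,d\xi d\xi_*$ are invariant under $(\xi,\xi_*)\mapsto(\xi',\xi'_*)$. Thus
\[
|\Gamma(f,g)|_*\lesssim\iint|\xi-\xi_*|^\gamma\jx^{-5}\langle\xi_*\rangle^{-5}|f||g_*|\,d\xi d\xi_*\lesssim|f|_\nu|g|_\nu,
\]
by Young's inequality for $|\xi-\xi_*|\le1$ and the Schwarz inequality elsewhere. The Schwarz inequality and the same change of variables also give
\[
|\nu^{-1/2}\Gamma(f,g)|_2^2\lesssim\iint|\xi-\xi_*|^\gamma|f|^2|g_*|^2\,d\xi d\xi_*\lesssim|f|_{\infty,\beta}^2|g|_\nu^2 .
\]
Applying this to $\Gamma(f,(I-P)g)$, $\Gamma(Pg,f)$, and $\Gamma(W_0,(I-P)g)$ proves \eqref{G2}.
\end{proof}

We write $\hat f(k)=\int e^{-ik\cdot x}f\,dx$ with $k=(k_1,\eta)$, and $\check f(x_1,\eta)$ for the transform in $x'$ only. Fix $0\le\phi\in C_0^\infty(\R^2)$ with integral one, and put
\[
\phi_n(x')=n^{-2}\phi(x'/n),\qquad \T_nf=f-\phi_n*f,
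\]
with convolution in $x'$. For $f\in L^p$ with $1<p<\infty$, we have $\phi_n*f\to0$ in $L^p$.

\begin{lemma}\label{D}
We have
\begin{gather}
\|\jy^{-1}f\|_{2,\nu}\lesssim\|f\|_D,\qquad \|\T_nf\|_{2,\nu}\lesssim n\|f\|_D,\label{D1}\\
\|f\|_{3,\nu}^3\lesssim\|\min(1,\nu)^{1/2}f\|^2\|f\|_\beta .\label{D2}
\end{gather}
If $Pf\in L^2$, then $\|f\|_D\simeq\|(I-P)f\|_{2,\nu}+\|\min(1,|k|)P\hat f\|_{L^2}$, and
\begin{equation}\label{D3}
\|Pf\|_{L^2+L^6}\lesssim\|f\|_D,\qquad \|VPf\|\lesssim\|V\|_{L^3\cap L^\infty}\|f\|_D\quad\text{for every }V=V(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $a(x_1)$ vanish for $x_1<0$. The discrete Hardy inequality for the sequences $(a(y+j))_{j\ge0}$, $0<y<1$, gives
\begin{equation}\label{Hardy}
\|\jy^{-1}a\|_{L^2(\R)}\le2\|a-a(\cdot-1)\|_{L^2(\R)} .
\end{equation}
This proves the first bound in \eqref{D1}. For the second, divide a translation of length $O(n)$ into steps of length at most one. The bound \eqref{D2} follows from $\nu\lesssim\min(1,\nu)^{2/3}\jx$, H\"older's inequality, and $\beta>3$. The equivalence follows from Plancherel's theorem, since $\int_{|y|\le1}|e^{ik\cdot y}-1|^2dy\simeq\min(1,|k|)^2$. Sobolev's inequality for the frequencies $|k|\le1$, followed by H\"older's inequality, gives \eqref{D3}.
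\end{proof}

\section{Linearized problem}\label{S4}

For $\lambda\ge0$ we consider
\begin{equation}\label{lin}
\partial_tf+\xi\cdot\nabla_xf+\lambda f-Lf=S,\qquad f|_{x_1=0,\,\xi_1>0}=b .
\end{equation}
Either $t\in\R$, or $t>0$ with $f(0)=f_0$, $b=0$, and $\lambda=0$. We call the second case the initial value problem. Integration along characteristics gives
\begin{equation}\label{mild}
f=f^\circ+\A(Kf+S),\qquad \A S=\int_0^\infty e^{-(\lambda+\nu)s}S(t-s,x-s\xi,\xi)\,ds .
\end{equation}
In the first case $f^\circ=1_{\xi_1>0}e^{-(\lambda+\nu)s}b(t-s,x-s\xi,\xi)$ with $s=x_1/\xi_1$. In the second, $f^\circ=e^{-\nu t}f_0(x-t\xi,\xi)$ and the integral stops at $s=t$. In particular, a bounded solution has a value at every time.

\subsection{Estimates in $L^2$ and $L^\infty_\beta$}

For fixed $\xi$, a square integrable solution satisfies Green's formula
\begin{equation}\label{Green}
\frac d{dt}\int|f|^2dx-\xi_1\int_{x_1=0}|f|^2dx'+2(\lambda+\nu)\int|f|^2dx=2\,{\rm Re}\int(Kf+S)\bar f\,dx .
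\end{equation}
Suppose that $\|b\|_+$, $\|\nu^{-1/2}S\|$, and $\|f\|_{2,\nu}$ are locally square integrable in $t$. By \eqref{Green}, the last condition holds if it holds for $\|f\|$. If $PS=0$, integration in $t$ and then in $\xi$ gives the integrated form of
\begin{equation}\label{energy}
\frac d{dt}\|f\|^2+2\lambda\|f\|^2+\|f\|_-^2+\nu_1\|(I-P)f\|_{2,\nu}^2\le\|b\|_+^2+C\|\nu^{-1/2}S\|^2 .
\end{equation}
For periodic solutions we integrate over a period, and the first term is absent.

Let $\Lambda(t,x)$ be the integral of $|f|_\nu$ over the unit ball of $\R^4$ centered at $(t,x)$, with $f$ taken to be zero outside its domain.

\begin{lemma}\label{Linf}
Let $f$ be a solution of \eqref{lin} with $\sup_t\|f\|_\beta<\infty$. Then, uniformly in $\lambda$,
\begin{equation}\label{Linf1}
\sup_t\|f\|_\beta\lesssim\sup_t\big(\|f^\circ\|_\beta+\|(\lambda+\nu)^{-1}S\|_\beta\big)+\sup_{t,x}\Lambda .
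\end{equation}
For the initial value problem this also holds on $[0,T]$, uniformly in $T$.

Now let $\lambda=0$, and let the right side of \eqref{Linf1} be finite. If $t\in\R$, put $\ell(f)=\lim_{j\to\infty}\sup_{x_1>j}|f|_{\infty,0}$. For the initial value problem put $\ell(f)=\lim_{j\to\infty}\sup_{t>j}\|f\|_\alpha$, where $\alpha=0$, or $\alpha=\beta$ and $\gamma\ge0$. If $\Lambda\to0$ uniformly in the same limit, then
\begin{equation}\label{Linf2}
\ell(f)\lesssim\ell(\nu^{-1}S).
\end{equation}
\end{lemma}

\begin{proof}
We have $\sup_t\|\A S\|_\beta\le\sup_t\|(\lambda+\nu)^{-1}S\|_\beta$. So $\A K$ is bounded, by Proposition \ref{LG} (ii). Iterating \eqref{mild} gives
\[
f=(I+\A K)(f^\circ+\A S)+\A K\A Kf .
\]
In the last term, replace both operators $K$ by $K_\epsilon$. Then restrict the inner time integral to $1/n\le s\le n$. If $n=n(\epsilon)$ is large, the total error is at most $C\epsilon\sup_t\|f\|_\beta$, because the kernel of $K_\epsilon$ is bounded and $\nu$ has a positive lower bound on its support. What remains is $\A H$, where
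\[
|\nu^{-1}H(t,x)|_{\infty,\beta}\le C(\epsilon)\int_{1/n}^n\int_{|\zeta|\le n}|f(t-s,x-s\zeta)|_\nu\,d\zeta ds
\le C(\epsilon)\int_{1/n}^n\int_{|y-x|\le n^2}|f(t-s,y)|_\nu\,dyds .
\]
A small $\epsilon$ gives \eqref{Linf1}.

For each choice of $\ell$ we have $\ell(f^\circ)=0$, and $\ell(\A S)\le\ell(\nu^{-1}S)$ whenever $\nu^{-1}S$ is bounded in $L^\infty_\beta$. Indeed, in the unweighted norm the velocities $|\xi|>n$ contribute $O(n^{-\beta})$, while $e^{-\nu s}$ decays uniformly for $|\xi|\le n$. If $\gamma\ge0$, it decays uniformly for all $\xi$. The same argument, with $\ell$ in place of the norm, gives \eqref{Linf2}.
\end{proof}

\subsection{Estimates of the macroscopic part}

In this subsection $\tau\in\R$, and $f(x,\xi)$ is a complex-valued solution of
\begin{equation}\label{res}
i\tau f+\xi\cdot\nabla_xf=R\quad\text{in }\R^3_+\times\R^3,\qquad \|f\|_{2,\nu}<\infty .
\end{equation}
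We impose no boundary condition, but assume that
\[
E^2:=\|(I-P)f\|_{2,\nu}^2+\|\jx^{-1}R\|^2+\|f\|_+^2+\|f\|_-^2<\infty .
\]
All constants are independent of $\tau$. Let $E(\eta)$ be the same quantity for $\check f(\cdot,\eta)$ and $\check R(\cdot,\eta)$, without integration in $x'$. Then $\int E(\eta)^2d\eta\simeq E^2$.

An orthonormal basis of $N$ is
\[
e_0=\frac{|\xi-u|^2}{\sqrt{15}}W_0,\qquad e_j=(\xi_j-u_j)W_0\ \ (j=1,2,3),\qquad e_4=\frac{|\xi-u|^2-5}{\sqrt{10}}W_0 .
\]
The coordinates $U=(\pp,\vv,\sss)$ of $Pf$ are the pressure, the velocity, and the entropy, up to constant factors. The only nonzero entries of the matrix $((\xi_j-u_j)e_l,e_m)$ have $\{l,m\}=\{0,j\}$, and they equal $c$. Put
\[
\rho_0=|\tau|+|\eta|,\qquad \rho=\rho_0+|k_1|,\qquad \sigma_0=\tau+u'\cdot\eta,\qquad \sigma=\sigma_0+u_1k_1 .
\]
Note that $\rho_0\simeq|\sigma_0|+|\eta|$ and $\rho\simeq|\sigma|+|k|$.

\begin{lemma}\label{macro}
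For almost every $\eta$,
\begin{equation}\label{mac}
\int_\R\min(1,\rho)^2|\hat U|^2dk_1+\int_0^\infty\jy^{-2}|\check U|^2dx_1\lesssim E(\eta)^2 .
\end{equation}
In particular, $\|f\|_D+\min(1,|\tau|)\|f\|_{2,\nu}\lesssim E$.
\end{lemma}

\begin{proof}
The extension of $f$ by zero satisfies
\begin{equation}\label{ft}
i(\tau+k\cdot\xi)\hat f=\hat R+\xi_1\check f(0,\eta).
\end{equation}
By homogeneity and compactness, $|(\tau+k\cdot\xi)e|_2\gtrsim\rho|e|_2$ for $e\in N$. Project \eqref{ft} onto the space of polynomials of degree at most three times $W_0$. This space contains $(\tau+k\cdot\xi)P\hat f$, so
\[
\rho|\hat U|\lesssim\rho|(I-P)\hat f|_\nu+|\jx^{-1}\hat R|_2+E(\eta).
\]
Divide by $\max(1,\rho)$ and take the $L^2$ norm in $k_1$. This bounds the first term of \eqref{mac}. The second is then bounded by \eqref{Hardy}.
\end{proof}

The next lemma converts bounds in Fourier space into $L^4$ bounds. Put
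\[
d(k)=|k|^2+\min\big\{|\sigma|,\ \big||\sigma|-c|k|\big|\big\}.
\]
Call $\Psi(k)\ge0$ \emph{admissible} if $\|\Psi(\cdot,\eta)\|_{L^{4/3}(\R)}\lesssim|\eta|^{-1/2}$. For example,
\begin{equation}\label{model}
\big(|k_1-\kappa(\eta)|+|\eta|^2\big)^{-1}\quad\text{is admissible for every real measurable $\kappa$.}
\end{equation}

\begin{lemma}\label{crit}
Let $u\ne0$, let $\Psi$ be admissible, and let $a\in L^2(\R^3)$ satisfy $|\hat a|\le(1+d^{-1/2})G(k)+H(\eta)\Psi(k)$. Then
\[
\|a\|_{L^2+L^4}\lesssim\|G\|_{L^2(\R^3)}+\|H\|_{L^2(\R^2)} .
\]
\end{lemma}

\begin{proof}
Split $a=a_1+a_2+a_3$ with $|\hat a_1|\le G$, $|\hat a_2|\le d^{-1/2}G$, and $|\hat a_3|\le H\Psi$. The first part is bounded in $L^2$.

On the sphere $|k|=\varrho$, the set where $u\cdot k$ lies in an interval of length $2s$ has area at most $4\pi\varrho s/|u|$. The condition $d<s$ forces $\varrho<\sqrt s$ and puts $u\cdot k$ in one of three such intervals. Hence $|\{d<s\}|\le6\pi s^2/|u|$. Thus $d^{-1/2}$ is bounded in weak $L^4$, uniformly in $\tau$. A function in weak $L^4$ is a Fourier multiplier from $L^2$ to $L^4$ \cite[Theorem 1.11]{Ho}. This bounds $a_2$.

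For $a_3$ we use $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$, Minkowski's inequality, and the Hausdorff--Young inequality in $k_1$:
\[
\|a_3\|_{L^4}^2\lesssim\int|\eta|\,\|\check a_3(\cdot,\eta)\|_{L^4(\R)}^2\,d\eta\lesssim\int|\eta|H(\eta)^2\|\Psi(\cdot,\eta)\|_{L^{4/3}}^2\,d\eta\lesssim\|H\|_{L^2}^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{L4}
If $u\ne0$ and $PR=0$, then $\|Pf\|_{L^2+L^4}\lesssim E$.
\end{proposition}

\begin{proof}
Below, $G$ denotes nonnegative functions with $\|G\|_{L^2(\R^3)}\lesssim E$. Every function $a$ to which we apply Lemma \ref{crit} satisfies $\min(1,\rho)|\hat a|\le G$, by \eqref{mac}. So we need only examine the region $\rho\le1$, where $\rho|\hat a|\le G$.

Applying $P$ to \eqref{ft} gives
\begin{equation}\label{Euler}
\sigma\hat\pp+ck\cdot\hat\vv=\rr_0,\qquad \sigma\hat\vv+ck\hat\pp=\rr,\qquad \sigma\hat\sss=\rr_4,\qquad \rr_j=-k\cdot\hat w_j+J_j(\eta).
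\end{equation}
Here $w_j=(\xi(I-P)f,e_j)$ and $J_j=-i(\xi_1\check f(0,\eta),e_j)$. We write $\rr=(\rr_1,\rr_2,\rr_3)$ and $J=(J_1,J_2,J_3)$. We have $\|\check w_j(\cdot,\eta)\|_{L^2}+|J_j(\eta)|\lesssim E(\eta)$. With $\Pi=\sigma^2-c^2|k|^2$, it follows that
\begin{equation}\label{wave}
\Pi\hat\pp=\sigma\rr_0-ck\cdot\rr=\sum_j n_j(\tau,k)\cdot\hat w_j+k_1l_1(\eta)+l_0(\eta).
\end{equation}
The $n_j$ are homogeneous quadratic polynomials. The boundary terms are $l_1=u_1J_0-cJ_1$ and $l_0=\sigma_0J_0-c\eta\cdot(J_2,J_3)$, so $|l_1|\lesssim E(\eta)$ and $|l_0|\lesssim\rho_0E(\eta)$. Since $|\Pi|\simeq\rho\big||\sigma|-c|k|\big|$, we also have
\begin{equation}\label{symb}
\frac{\rho^2}{|\Pi|+\rho^3}+\frac{\rho}{|\sigma|+\rho^2}\lesssim d^{-1/2}.
\end{equation}

\emph{Step 1: the pressure when $|u_1|\ne c$.} Completing the square gives
\[
\Pi=(u_1^2-c^2)(y^2-\kappa),\qquad y=k_1-k_*,\qquad k_*=\frac{u_1\sigma_0}{c^2-u_1^2},
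\]
with $\kappa=\kappa(\tau,\eta)\in\R$. The reflection $k_1\mapsto2k_*-k_1$ preserves $\Pi$ and Lebesgue measure. It preserves $\rho$ up to a constant factor, because $|k_*|\lesssim\rho_0$. Define $\pp^o$ by
\[
\hat\pp^o(k)=\hat\pp(k_1,\eta)-\hat\pp(2k_*-k_1,\eta).
\]
The second term is the transform of $e^{2ik_*x_1}\check\pp(-x_1,\eta)$, so $\pp^o=\pp$ for $x_1>0$. Subtracting from \eqref{wave} its reflection gives $|\Pi||\hat\pp^o|\lesssim\rho^2G+|y|E(\eta)$. Therefore
\[
(|\Pi|+\rho^3)|\hat\pp^o|\lesssim\rho^2G+|y|E(\eta)\qquad(\rho\le1).
\]
Put $\kappa_+=\max(\kappa,0)$. Since $|y|\lesssim\rho$, we have $|\Pi|+\rho^3\gtrsim|y|\big(\big||y|-\sqrt{\kappa_+}\big|+|\eta|^2\big)$. Hence
\[
|\hat\pp^o|\lesssim d^{-1/2}G+\sum_\pm\frac{E(\eta)}{|y\pm\sqrt{\kappa_+}|+|\eta|^2}.
\]
Lemma \ref{crit} and \eqref{model} give $\|\pp\|_{L^2+L^4}\lesssim E$.

\emph{Step 2: the pressure when $|u_1|=c$.} Now $\Pi=2u_1\sigma_0k_1+\sigma_0^2-c^2|\eta|^2$. Let $\rho_0\le1$ and put $m=|\sigma_0|^{1/2}+|\eta|^{2/3}$. Then $m\lesssim1$ and $\rho_0\lesssim m^{3/2}$.

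We first improve the bound on $l_1$. All functions are supported in $x_1\ge0$, so \eqref{wave} also holds for ${\rm Im}\,k_1<0$. At $k_1=-im$ we have $|\Pi|\lesssim m^3$ and $|n_j|\lesssim m^2$. At the same point, the Schwarz inequality and \eqref{mac} give
\[
|\hat w_j|\lesssim m^{-1/2}E(\eta),\qquad |\hat\pp|\lesssim\|\jy e^{-mx_1}\|_{L^2(0,\infty)}E(\eta)\lesssim m^{-3/2}E(\eta).
\]
Thus $|l_1|\lesssim m^{1/2}E(\eta)$. For real $k_1$ with $\rho\le1$, \eqref{wave} now gives
\[
|\hat\pp|\lesssim d^{-1/2}G+E(\eta)\Psi,\qquad \Psi=\frac{m^{1/2}|k_1|+\rho_0}{|\Pi|+\rho^3}\,1_{\rho_0\le1}.
\]
We claim that $\|\Psi(\cdot,\eta)\|_{L^{4/3}}\lesssim m^{-3/4}+\rho_0^{-1/2}$. This makes $\Psi$ admissible, so that again $\|\pp\|_{L^2+L^4}\lesssim E$.

For $|k_1|\ge m$ we have $\Psi\lesssim m^{1/2}k_1^{-2}$, which contributes $m^{-3/4}$. Let $|k_1|\le m$. If $|\sigma_0|\le c_0|\eta|^{4/3}$ with $c_0$ small and fixed, then $|\Pi|\gtrsim|\eta|^2\simeq m^3$. So $\Psi\lesssim m^{-3/2}$, which also contributes $m^{-3/4}$.

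Otherwise $|\sigma_0|\simeq m^2$ and $|\Pi|\simeq m^2|y|$, where now $y=k_1-k_*$ and $k_*=(c^2|\eta|^2-\sigma_0^2)/(2u_1\sigma_0)$. Considering separately $c|\eta|\ge2|\sigma_0|$ and $c|\eta|<2|\sigma_0|$, we find
\[
\rho_*:=\rho_0+|k_*|\simeq\rho_0^2/m^2 .
\]
In particular $m^{1/2}|k_*|\lesssim\rho_0$ and $|y|\lesssim m$. Hence $\rho_*^3\lesssim\rho^3+|y|^3\lesssim\rho^3+m^2|y|$, and
\[
\Psi\lesssim m^{-3/2}+\frac{\rho_0}{m^2|y|+\rho_*^3}.
\]
The last term has $L^{4/3}$ norm $C\rho_0(m^2\rho_*)^{-3/4}\simeq\rho_0^{-1/2}$. The claim follows.

\emph{Step 3: the other components when $u_1\ne0$.} Put
\[
\mu=\frac{2c\sigma k}{\sigma^2+c^2|k|^2},\qquad \hat z=\hat\vv+\mu\hat\pp,\qquad Z=(z,\sss).
\]
The symbol $\mu$ is smooth and homogeneous of degree zero in $(\tau,k)\ne0$. By Mikhlin's theorem it acts boundedly on $L^2+L^4$, uniformly in $\tau$. So $\|z-\vv\|_{L^2+L^4(\R^3)}\lesssim E$ by Steps 1 and 2. From \eqref{Euler} and \eqref{wave},
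\begin{equation}\label{conv}
\sigma\hat z=\rr+\frac{ck\,(\sigma\rr_0-ck\cdot\rr)}{\sigma^2+c^2|k|^2},\qquad \sigma\hat\sss=\rr_4 .
\end{equation}
Thus $(|\sigma|+\rho^2)|\hat Z|\lesssim\rho G+E(\eta)$ for $\rho\le1$. If $u_1\ne0$, then $(|\sigma|+\rho^2)^{-1}$ is admissible by \eqref{model}. Now \eqref{symb} and Lemma \ref{crit} give $\|Z\|_{L^2+L^4}\lesssim E$.

\emph{Step 4: the other components when $u_1=0$.} Now $\sigma=\sigma_0$. Since $\vv$ and $\sss$ vanish for $x_1<0$, and $z-\vv$ has been estimated, it suffices to estimate $Z^o(x)=Z(x_1,x')-Z(-x_1,x')$.

Suppose first that $|\sigma_0|\ge c|\eta|/2$, so $|\sigma_0|\simeq\rho_0$. Consider the terms of \eqref{conv} that contain the $J_j$. Their odd part in $k_1$ is $O(|k_1|\rho_0\rho^{-2}E(\eta))$. Hence, for $\rho\le1$,
\[
(|\sigma_0|+\rho^2)|\hat Z^o|\lesssim\rho G+\rho_0\rho^{-1}E(\eta),\qquad |\hat Z^o|\lesssim d^{-1/2}G+\frac{E(\eta)}{|k_1|+|\eta|^2}.
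\]

Suppose next that $|\sigma_0|<c|\eta|/2$ and $\rho_0\le1$. Take $0\le\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and put $\|a\|_\chi^2=\int\chi|a|^2dk_1$. By \eqref{mac}, $\||k|\hat U\|_\chi\lesssim E(\eta)$. Since $\hat\chi$ decays rapidly, \eqref{mac} also gives $|\int\chi\hat U\,dk_1|\lesssim E(\eta)$. Therefore
\[
\Big|\int\chi\,\rr_j\overline{\hat U_l}\,dk_1\Big|\lesssim E(\eta)^2\quad\text{for all }j,l .
\]
Multiply the three equations \eqref{Euler} by $\chi$ times the conjugates of $\hat\pp$, $\hat\vv$, $\hat\sss$, and take real parts. The cross terms in the first two are equal, so
\[
|\sigma_0|\,\big|\|\hat\vv\|_\chi^2-\|\hat\pp\|_\chi^2\big|+|\sigma_0|\|\hat\sss\|_\chi^2\lesssim E(\eta)^2 .
\]
Multiplying the second equation by $\chi\overline{\hat\pp}\,(0,\eta)/|\eta|$ gives
\[
c|\eta|\|\hat\pp\|_\chi^2\le\tfrac12|\sigma_0|\big(\|\hat\vv\|_\chi^2+\|\hat\pp\|_\chi^2\big)+CE(\eta)^2\le|\sigma_0|\|\hat\pp\|_\chi^2+CE(\eta)^2 .
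\]
It follows that $|\eta|\|\hat\pp\|_\chi^2\lesssim E(\eta)^2$, and then $|\sigma_0|\|\hat U\|_\chi^2\lesssim E(\eta)^2$. So for $\rho\le1$ we have $(|\sigma_0|^{1/2}+\rho)|\hat Z^o|\le G$, and hence $|\hat Z^o|\lesssim d^{-1/2}G$.

Combining the two cases, Lemma \ref{crit} gives $\|Z^o\|_{L^2+L^4}\lesssim E$.
\end{proof}

For a gas at rest we need only $\tau=0$. Put $Y=L^{3/2}(\R^3_+)+L^1_{x_1}L^2_{x'}$.

\begin{proposition}\label{L3}
Let $u=0$, $\tau=0$, and $R=Lf+S$ with $PS=0$. Then $\|Pf\|_{L^2+L^3}\lesssim E+\||S|_*\|_Y$.
\end{proposition}

\begin{proof}
Put $A_{ij}=(\xi_i\xi_j-\delta_{ij}|\xi|^2/3)W_0$, $B_j=\xi_je_4$, and $\theta=\sss+\sqrt{2/3}\,\pp$. Then $A_{ij},B_j\perp N$ and $(I-P)\xi_jPf=\sum_i\vv_iA_{ij}+\theta B_j$. The conservation laws are
\[
\dv\vv=0,\qquad c\nabla\pp+\dv(f,A)=0,\qquad \dv(f,B)=0 .
\]
Test \eqref{res} against the functions $\tilde A_{ij}$ and $\tilde B_j$ of Proposition \ref{LG} (iii). Since $L$ commutes with orthogonal transformations of $\xi$, there are $\mu_1,\mu_2>0$ such that
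\[
(f,A_{ij})=-\mu_1(\partial_i\vv_j+\partial_j\vv_i)+\partial w+\zeta,\qquad (f,B_j)=-\mu_2\partial_j\theta+\partial w+\zeta .
\]
Here $w$ stands for moments of $(I-P)f$, $\zeta$ for moments of $S$, and $\partial^l$ for linear combinations of derivatives of order $l$. We have $\|w\|_{L^2}+\|\zeta\|_{L^2}\lesssim E$ and $|\zeta|\lesssim|S|_*$. The moment $(f,A)$ is itself of type $w$. Consequently, in $\R^3_+$,
\[
-\mu_1\Delta\vv+c\nabla\pp=\partial^2w+\partial\zeta,\quad \dv\vv=0;\qquad \Delta\theta=\partial^2w+\partial\zeta;\qquad \Delta\pp=\partial^2w .
\]
Extend $w$ and $\zeta$ by zero. Solve the Stokes system and the two Poisson equations separately in $\R^3$ by Fourier transform, keeping only the velocity from the Stokes system. This gives
\[
U^1=(\pp^1,\vv^1,\theta^1)=m_0(D)w+m_1(D)\zeta,
\]
where $m_0$ is bounded and the entries of $|k|^4m_1$ are homogeneous cubic polynomials.

We use the following observation. If $|\check a(x_1,\eta)|\le e^{-|\eta||x_1-y|/2}H(\eta)$ for some $y$, then $a$ is bounded in $L^\infty_{x_1}L^2_{x'}$ and in $L^2_{x_1}\dot H^{1/2}_{x'}\subset L^2_{x_1}L^4_{x'}$. By H\"older's inequality,
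\begin{equation}\label{Poisson}
\|a\|_{L^3}+\|a\|_{L^\infty_{x_1}L^2_{x'}}\lesssim\|H\|_{L^2}.
\end{equation}

By residues, the inverse transform of $m_1$ in $k_1$ is $O(e^{-|\eta||x_1|/2})$. By \eqref{Poisson} and Minkowski's inequality, $m_1(D)$ maps $L^1_{x_1}L^2_{x'}$ into $L^3\cap L^\infty_{x_1}L^2_{x'}$. It also maps $L^{3/2}$ into $\dot W^{1,3/2}(\R^3)$, which embeds in the same space by the Sobolev and trace inequalities. Hence
\[
\|U^1\|_{L^2+L^3}+\|U^1\|_{L^2(0<x_1<1)}\lesssim E':=E+\||S|_*\|_Y .
\]
By \eqref{mac}, the remainder $U^2=(\pp,\vv,\theta)-U^1$ satisfies $\|U^2\|_{L^2(0<x_1<1)}\lesssim E'$.

In $\R^3_+$, $\pp^2$ and $\theta^2$ are harmonic, and $\vv^2$ is the velocity of a homogeneous Stokes flow. For almost every $\eta$, $\check U^2(\cdot,\eta)$ is square integrable. So
\[
\check U^2=(a+x_1a')e^{-|\eta|x_1},\qquad |a'|\le2|\eta||a| .
\]
To check the inequality, note that $a'$ vanishes for $\pp^2$ and $\theta^2$. For $\vv^2$, the vector $a'$ is parallel to $(-|\eta|,i\eta)$, because $\Delta\vv^2$ is a gradient. Its first component is $-(-|\eta|,i\eta)\cdot a$, because $\dv\vv^2=0$.

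Thus $|\check U^2|\lesssim|a|e^{-|\eta|x_1/2}$ for all $x_1>0$, and $|\check U^2|\gtrsim|a|$ for $x_1\le1/(4|\eta|)$. Put $H(\eta)=\|\check U^2(\cdot,\eta)\|_{L^2(0,1)}$. For $|\eta|\ge1/4$ we get $\|\check U^2(\cdot,\eta)\|_{L^2(0,\infty)}\lesssim H(\eta)$. For $|\eta|<1/4$ we get $|a|\lesssim H(\eta)$, and \eqref{Poisson} applies. Hence $\|U^2\|_{L^2+L^3(\R^3_+)}\lesssim E'$.
\end{proof}

\subsection{The time-periodic problem}

For a $T^*$-periodic source put
\[
\mathcal N(S)=\sup_t\|\nu^{-1}S\|_\beta+\Big(\int_0^{T^*}\|\nu^{-1/2}S\|^2dt\Big)^{1/2}+\big\||S^\av|_*\big\|_Y,
\]
where the last term is omitted if $u\ne0$.

\begin{proposition}\label{per}
Let $b$ and $S$ be $T^*$-periodic, with $PS=0$ and $\E:=\sup_t(\|b\|_++\|b\|_\beta)+\mathcal N(S)<\infty$. Then \eqref{lin} with $\lambda=0$ has a unique solution $f\in X^*$. It satisfies $\|f\|_{X^*}\lesssim\E$, and \eqref{energy} integrated over a period.

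If $u\ne0$ and $(b,S)=e^{i\tau t}(b_\tau,S_\tau)$, then $f=e^{i\tau t}f_\tau$ and, uniformly in $\tau\in\R$,
\begin{equation}\label{single}
\|f_\tau\|_{X^s}\lesssim\|b_\tau\|_++\|b_\tau\|_\beta+\|\nu^{-1/2}S_\tau\|+\|\nu^{-1}S_\tau\|_\beta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $f\in X^*$ have zero data. By \eqref{D1}, the inequality \eqref{energy} applies to $\T_nf$. So $(I-P)\T_nf$ and the trace of $\T_nf$ vanish. Lemma \ref{macro}, applied to the Fourier coefficients in $t$, gives $\T_nf=0$. Since $\|f(t)\|_{4,\nu}<\infty$, letting $n\to\infty$ gives $f=0$.

\emph{The damped problem.} For $\lambda>0$, consider $I-\A K$ on the periodic functions in $L^2\cap L^\infty_\beta$, with norms taken in $(t,x,\xi)$. It depends continuously on $\lambda$ in norm, and it is invertible for large $\lambda$. If $(I-\A K)f=g$, then $f-g$ solves \eqref{lin} with $b=0$ and source $Kg$. Green's formula gives $\lambda\|f-g\|_{L^2}\le\|Kg\|_{L^2}$. Together with \eqref{Linf1}, this bounds $f$ by $g$ in $L^2\cap L^\infty_\beta$, locally uniformly in $\lambda>0$. By the method of continuity, $I-\A K$ is invertible for all $\lambda>0$. Let $f_\lambda$ be the resulting solution with data $(b,S)$.

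\emph{The limit $\lambda\to0$.} Let $\lambda\le1$. We use \eqref{energy}, and then Lemma \ref{macro} for the Fourier coefficients of $f_\lambda$ and $R=Lf_\lambda+S-\lambda f_\lambda$. The nonzero frequencies satisfy $|\tau|\ge2\pi/T^*$. With \eqref{D3}, we obtain
\[
\int_0^{T^*}\big(\|f_\lambda\|_-^2+\|f_\lambda\|_D^2+\|f_\lambda-f_\lambda^\av\|_{2,\nu}^2+\|Pf_\lambda\|_{L^2+L^6}^2\big)\,dt\lesssim\E^2 .
\]
Thus $\Lambda\lesssim\E$, and \eqref{Linf1} gives $\sup_t\|f_\lambda\|_\beta\lesssim\E$. Along a sequence $\lambda\to0$, the functions $f_\lambda$ and their traces converge weakly-$*$. The limit $f$ solves \eqref{lin} with $\lambda=0$. By lower semicontinuity it satisfies the same bounds and the integrated energy inequality.

\emph{The remaining norms.} Multiply \eqref{Green} for $f-f^\av$ by $\min(1,\nu)$ and integrate in $\xi$. For $y(t)=\|\min(1,\nu)^{1/2}(f-f^\av)\|^2$ this gives $y(t)\le y(s)+C\E^2$ when $0\le t-s\le T^*$. Averaging in $s$ gives $y\lesssim\E^2$. By \eqref{D2}, $\sup_t\|f-f^\av\|_{3,\nu}\lesssim\E$.

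By \eqref{D1}, $\T_nf^\av$ satisfies \eqref{res} with $\tau=0$ and $R=\T_n(Lf^\av+S^\av)$. Proposition \ref{L4} or \ref{L3} gives $\|\T_nPf^\av\|_{L^2+L^r}\lesssim\E$, uniformly in $n$. Since $Pf^\av\in L^2+L^6$, we may let $n\to\infty$. So $|f^\av|_\nu$ is bounded by $C\E$ in $(L^2+L^r)\cap L^\infty\subset L^r$.

\emph{A single frequency.} In this case $f_\lambda$ is $e^{i\tau t}$ times a function of $(x,\xi)$, by uniqueness and time translation. Its norms do not depend on $t$. So \eqref{energy}, Lemma \ref{macro}, \eqref{D3}, and \eqref{Linf1} bound $\|f_\tau\|_-$, $\|f_\tau\|_D$, $\|Pf_\tau\|_{L^2+L^6}$, and $\|f_\tau\|_\beta$ with no reference to the period. Proposition \ref{L4}, applied to $\T_nf_\tau$, completes the proof of \eqref{single}.
\end{proof}

\subsection{The initial value problem}

Fix $V(x)$ with $\|V\|_{L^r\cap L^\infty}\le1$. Let $X^+$ be the space of $h\in C([0,\infty);L^2)$ with
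\[
\|h\|_{X^+}=\sup_t[[h]]_\beta+\Big(\int_0^\infty\big(\|h\|_D^2+\|VPh\|^2\big)dt\Big)^{1/2}<\infty .
\]

\begin{proposition}\label{ivp}
Let $PS=0$ and
\[
\E:=[[f_0]]_\beta+\sup_t\|\nu^{-1}S\|_\beta+\Big(\int_0^\infty\|\nu^{-1/2}S\|^2dt\Big)^{1/2}<\infty .
\]
Then the initial value problem for \eqref{lin} has a unique solution $f\in X^+$, and $\|f\|_{X^+}\lesssim\E$ uniformly in $V$.
\end{proposition}

\begin{proof}
For each $\xi$ we have
\begin{equation}\label{AL2}
\sup_t\|\A S(t,\cdot,\xi)\|_{L^2_x}\le\nu(\xi)^{-1/2}\|S(\cdot,\cdot,\xi)\|_{L^2_{t,x}} .
\end{equation}
So $f^\circ+\A S$ is continuous in $L^2$, and it is bounded in $L^\infty_\beta$. Since $K$ is bounded on both spaces, iteration of \eqref{mild} gives a unique solution on each bounded interval. It satisfies \eqref{energy}.

To use the estimates at fixed frequency, we extend $f$ to $t<0$ as the solution of
\[
\partial_tf+\xi\cdot\nabla_xf=-Lf\quad(t<0),\qquad f|_{x_1=0,\,\xi_1<0}=0,\qquad f(0)=f_0 .
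\]
After $t\mapsto-t$, this is the same problem with transport velocity $-\xi$. It is solved in the same way and has the same energy estimate. The extended function is continuous at $t=0$. Hence $\partial_tf+\xi\cdot\nabla_xf=R$ for all $t\in\R$, with $PR=0$ and
\[
\sup_{t\in\R}\|f\|^2+\int_\R\big(\|(I-P)f\|_{2,\nu}^2+\|\jx^{-1}R\|^2+\|f\|_+^2+\|f\|_-^2\big)dt\lesssim\E^2 .
\]

Apply Lemma \ref{macro} to the Fourier transform in $t$ of $e^{-\lambda|t|}f$. The extra source $-\lambda\,{\rm sgn}(t)e^{-\lambda|t|}f$ has $L^2$ norm $O(\lambda^{1/2}\E)$. Letting $\lambda\to0$ gives $\int_\R\|f\|_D^2dt\lesssim\E^2$. If $u=0$, the bound on $VPf$ now follows from \eqref{D3}.

Let $u\ne0$. By \eqref{D1}, $\nu^{1/2}\T_nf$ is square integrable in $(t,x,\xi)$. So Proposition \ref{L4} applies to the Fourier transform of $\T_nf$ at almost every $\tau$. Multiplication by $V$ maps $L^2+L^4$ into $L^2$ and commutes with this transform. Hence $\int\|V\T_nPf\|^2dt\lesssim\E^2$, and Fatou's lemma removes $\T_n$.

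Finally $\Lambda\lesssim\E$, so \eqref{Linf1} gives the $L^\infty_\beta$ bound for $t>0$.
\end{proof}

\section{Time-global solvability of the nonlinear problem}\label{S5}

We prove Theorem \ref{TB} except for \eqref{stab2}. Take $V$ from \eqref{back}. For $h\in X^+$, \eqref{D2} bounds $|h(t)|_\nu$ in $L^3\cap L^\infty$ by $C\|h\|_{X^+}$. Therefore \eqref{G2}, \eqref{D1}, and \eqref{D3} give
\begin{equation}\label{NL}
\begin{split}
\|\nu^{-1/2}\Gamma(f^\sharp,h)\|&\lesssim\varepsilon\big(\|h\|_D+\|VPh\|\big),\\
\|\nu^{-1/2}\Gamma(h_1,h_2)\|&\lesssim\|h_1\|_{X^+}\|h_2\|_D .
\end{split}
\end{equation}
Let $\Phi[h]$ be the solution in Proposition \ref{ivp} with initial value $h_0$ and source $2\Gamma(f^\sharp,h)+\Gamma(h)$. By \eqref{NL} and \eqref{G1},
\begin{gather*}
\|\Phi[0]\|_{X^+}\le C[[h_0]]_\beta,\\
\|\Phi[h_1]-\Phi[h_2]\|_{X^+}\le C\big(\varepsilon+\|h_1\|_{X^+}+\|h_2\|_{X^+}\big)\|h_1-h_2\|_{X^+}.
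\end{gather*}
For small $\varepsilon_1$, $\Phi$ is a contraction of the ball of radius $2C[[h_0]]_\beta$. Its fixed point solves \eqref{Ph} and satisfies \eqref{stab1}.

Let $h_1,h_2$ be two solutions with $\sup_t\|h_j\|_\beta\le C_1\varepsilon_1$, and put $y(t)=\sup_{s\le t}\|(h_1-h_2)(s)\|_\beta$. By \eqref{mild} and \eqref{G1}, $y(t)\lesssim\int_0^ty\,ds+\varepsilon_1y(t)$. For small $\varepsilon_1$, Gronwall's inequality gives $y=0$.

\section{Time-periodic and stationary solutions}\label{S6}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{TA}]
We begin with $X=X^*$. Interpolation with $L^\infty$ gives $\sup_t(\|g\|_{r,\nu}+\|g\|_{4,\nu})\lesssim\|g\|_{X^*}$. By \eqref{G2}, \eqref{planar}, and \eqref{D1}, at each time
\begin{equation}\label{NL2}
\begin{split}
\|\nu^{-1/2}\Gamma(g_1,g_2)\|&\lesssim\|g_1\|_\beta\|g_2\|_D+\|g_1\|_{4,\nu}\|g_2\|_{4,\nu},\\
\|\nu^{-1/2}\Gamma(\tilde f,g)\|&\lesssim\tilde\delta\|g\|_D .
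\end{split}
\end{equation}
If $u=0$, we also use \eqref{G1} to get
\[
\big\||\Gamma(g_1,g_2)|_*\big\|_{L^{3/2}}\lesssim\|g_1\|_{3,\nu}\|g_2\|_{3,\nu},\qquad
\big\||\Gamma(\tilde f,g)|_*\big\|_{L^1_{x_1}L^2_{x'}}\lesssim\tilde\delta\|\jy^{-1}g\|_{2,\nu}\lesssim\tilde\delta\|g\|_D .
\]
Together with the first bound in \eqref{G1}, these show that
\[
\mathcal N(\Gamma(g_1,g_2))\lesssim\|g_1\|_{X^*}\|g_2\|_{X^*},\qquad \mathcal N(\Gamma(\tilde f,g))\lesssim\tilde\delta\|g\|_{X^*}.
\]
Let $\Phi[g]$ be the solution in Proposition \ref{per} with data $b$ and $S=2\Gamma(\tilde f,g)+\Gamma(g)$. Then
\begin{equation}\label{contr}
\|\Phi[0]\|_X\le C\delta,\qquad \|\Phi[g_1]-\Phi[g_2]\|_X\le C(\delta+\|g_1\|_X+\|g_2\|_X)\|g_1-g_2\|_X .
\end{equation}
Put $C_0=2C$ and take $\varepsilon_0$ small. Then $\Phi$ is a contraction of the ball of radius $C_0\varepsilon_0$, and it preserves the ball of radius $C_0\delta$. By the uniqueness in Proposition \ref{per}, the solutions of \eqref{Pg} in $X^*$ are exactly the fixed points of $\Phi$. This proves existence and uniqueness in $X^*$.

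If $b$ is time-independent, take $T^*=1$. Every time translate of the solution is a solution with the same norm, so the solution is time-independent. On such functions the norms of $X^*$ and $X^s$ agree.

For $X=X^a$, define $\Phi$ one frequency at a time. The coefficient of $\Gamma(g_1,g_2)$ at $\tau$ is $\sum_{\tau_1+\tau_2=\tau}\Gamma(g_{1,\tau_1},g_{2,\tau_2})$. Apply \eqref{single}, \eqref{G1}, and \eqref{NL2} term by term and sum. This gives \eqref{contr} with constants independent of the frequencies, and we conclude as before. For real data the solution is real, by uniqueness.

It remains to check the far field. In $X^*$ we have $|g|_\nu\in L^4((0,T^*)\times\R^3_+)$, and in $X^a$ we have $\sup_t|g|_\nu\in L^4(\R^3_+)$. So $\Lambda\to0$ uniformly as $x_1\to\infty$. Now \eqref{Linf2} and \eqref{G1} give $\ell(g)\lesssim\delta\,\ell(g)$. For small $\varepsilon_0$, this means $\ell(g)=0$.
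\end{proof}

\subsection{Asymptotic stability}

We complete the proof of Theorem \ref{TB} by showing \eqref{stab2}. Let $S$ be the right side of \eqref{Ph}. By \eqref{NL}, $\nu^{-1/2}S\in L^2_{t,x,\xi}$. The energy inequality for $\phi_n*h$ gives
\[
\sup_t\|\phi_n*h\|^2\lesssim\|\phi_n*h_0\|^2+\int_0^\infty\|\nu^{-1/2}\phi_n*S\|^2dt\longrightarrow0\qquad(n\to\infty).
\]
For fixed $n$, \eqref{D1} gives $\nu^{1/2}\T_nh\in L^2_{t,x,\xi}$. Hence $S_n=\T_n(Kh+S)$ satisfies $\nu^{-1/2}S_n\in L^2_{t,x,\xi}$, by \eqref{G2}. We use \eqref{mild} and \eqref{AL2} starting from time $s$:
\[
\|\T_nh(t)\|\le\|e^{-\nu(t-s)}\T_nh(s)\|+\Big(\int_s^\infty\|\nu^{-1/2}S_n\|^2dt'\Big)^{1/2}.
\]
Letting $t\to\infty$ and then $s\to\infty$ shows that $\|\T_nh(t)\|\to0$. Therefore $\|h(t)\|\to0$.

By \eqref{stab1} and \eqref{D3}, $\Lambda\to0$ uniformly as $t\to\infty$. So \eqref{Linf2} and \eqref{G1} give $\ell(h)\lesssim\varepsilon_1\ell(h)$, and $\ell(h)=0$ for small $\varepsilon_1$. This proves \eqref{stab2} for $\alpha=0$, and for $\alpha=\beta$ if $\gamma\ge0$. The cases $0<\alpha<\beta$ follow by interpolation.

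\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $e=e_0+e_1$ in cases (a) and (c), and $e=e_4$ in case (b). Then $(\xi_1e,e)$ equals $2(u_1+c)$ and $u_1$, respectively. Let $f$ be the stationary solution with $b=\phi_n(x')e(\xi)$, where $n$ is large. We have $\delta^s\simeq\|\phi_n\|_{L^2}\simeq n^{-1}$. Theorem \ref{T1} and \eqref{NL2} give
\[
\|(I-P)f\|_{2,\nu}\lesssim n^{-1},\qquad \|\nu^{-1/2}\Gamma(f)\|\lesssim n^{-2}.
\]
Suppose that $\|f\|_{p,\nu}=O(n^{-1})$ along a subsequence.

Put $I_n(\psi)=\int\phi_n\,(\xi_1f(0,x'),\psi)\,dx'$. On the boundary, $f-\phi_ne$ vanishes for $\xi_1>0$. So $\iint\xi_1(f-\phi_ne)^2d\xi dx'\le0$. Expanding the square and using \eqref{energy}, we obtain
\begin{equation}\label{low}
2I_n(e)\ge(\xi_1e,e)\|\phi_n\|_{L^2}^2+\nu_1\|(I-P)f\|_{2,\nu}^2-Cn^{-4}.
\end{equation}
Let $\Theta(x)=\chi(x_1/l)\phi_n(x'-x_1a)$, where $\chi\in C_0^\infty(\R)$, $\chi(0)=1$, $l\ge1$, and $a\in\R^2$. The equation gives
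\begin{equation}\label{up}
I_n(\psi)=-\int_{\R^3_+}\big\{\nabla\Theta\cdot(\xi f,\psi)+\Theta\,(Lf+\Gamma(f),\psi)\big\}\,dx .
\end{equation}
The second term vanishes if $\psi\in N$.

(a) Take $a=0$ and $l=n$. H\"older's inequality gives $I_n(e)=O(n^{-1-3/p})=o(n^{-2})$. This contradicts \eqref{low}.

(b) Take $a=u'/u_1$ and $l=n^{2-\epsilon}$, with $0<\epsilon<\min(1,4-p)$. We have $(\xi Pf,e_4)=\sss u$ and $u\cdot\nabla\Theta=u_1l^{-1}\chi'\phi_n$. Hence
\[
I_n(e)=O\big((n^2l)^{-1/p}n^{-1}+l^{1/2}n^{-3}\big)=o(n^{-2}),
\]
which again contradicts \eqref{low}.

(c) As in (a), $I_n(e)=O(n^{-5/2})$. Now \eqref{low} gives $\|(I-P)f\|_{2,\nu}=o(n^{-1})$. Take $\psi=1_{\xi_1>0}\,e$, $a=0$, and $l$ fixed. By the boundary condition, $n^2I_n(\psi)$ is a positive constant independent of $n$ and $l$. But \eqref{up} and \eqref{G2} give $\limsup_nn^2I_n(\psi)\le Cl^{-1/2}$. This is impossible for large $l$.
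\end{proof}

\end{document}
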